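\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\calH}{\mathcal H}
\newcommand{\calA}{\mathcal A}
\newcommand{\calG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\rind}{r_{\mathrm{ind}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\df}{def}

\title{\vspace{-0.7cm}Near-optimal induced Ramsey universal graphs\\
for bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for fixed $\Delta\ge 2$ and $r$ there is a graph with
$n^{\Delta/2+o(1)}$ vertices in which every $r$-colouring of the edges yields
a monochromatic induced copy of every $n$-vertex graph with maximum degree at
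most $\Delta$. The exponent is best possible, already for one colour. In
particular, the induced Ramsey number of each such graph is at most
$n^{\Delta/2+o(1)}$, which improves the bound $O(n^{2\Delta+8})$ of Conlon,
Fox and Zhao.

The host graph is a product in which each coordinate accounts for a fraction
of an edge, as in the induced universal graphs of Alon and Nenadov. The proof
combines a new decomposition of bounded-degree graphs with a hitting theorem
for product spaces and dependent random choice. If we only ask for the
$K_\omega$-free graphs in the family, then the host can be taken to be
$K_\omega$-free as well.
\end{abstract}

\section{Introduction}

Given a graph $H$ and an integer $r$, the \emph{induced Ramsey number}
$\rind(H;r)$ is the smallest number of vertices of a graph $\Gamma$ such that,
in every $r$-colouring of its edges, some induced subgraph of $\Gamma$
isomorphic to $H$ is monochromatic. That such a graph exists was shown in the
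1970s by Deuber \cite{deuber}, by Erd\H{o}s, Hajnal and P\'osa \cite{ehp} and
by R\"odl \cite{rodl}. Its size has since been studied for many classes of
graphs. It is at most exponential in the number of vertices of $H$
\cite{acdfm}, and it is linear for cycles \cite{hkl} and, more generally, for
graphs of bounded degree and bounded treewidth \cite{hs}. (See
\cite{survey} for a survey.)

This paper concerns arbitrary graphs of bounded degree. Let $\calH(n,\Delta)$
be the family of $n$-vertex graphs with maximum degree at most $\Delta$, where
$\Delta$ is fixed and $n$ is large. Answering a question of Trotter,
{\L}uczak and R\"odl \cite{lr} proved that the induced Ramsey number of every
$H\in\calH(n,\Delta)$ is polynomial in $n$, with an exponent which grows very
quickly with $\Delta$. Fox and Sudakov \cite{fs} reduced the exponent to
$O(\Delta\log\Delta)$. The best bound we know of is
\[
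  \rind(H;2)=O(n^{2\Delta+8}),
\]
due to Conlon, Fox and Zhao \cite{cfz}.

In \cite{cfz,fs} the host is a pseudorandom graph which does not depend on $H$.
Let us say that $\Gamma$ is \emph{$r$-Ramsey induced universal} for a family
$\calH$ if for every $r$-colouring of its edges there is a colour $c$ such
that each $H\in\calH$ has an induced copy in $\Gamma$ with all edges of colour
$c$. For $r=1$ this is the usual notion of an induced universal graph. Butler
\cite{butler} observed that such a graph for $\calH(n,\Delta)$ has
$\Omega(n^{\Delta/2})$ vertices, and he matched this bound for even $\Delta$.
Alon and Nenadov \cite{an} matched it for every $\Delta$. For $r\ge2$, the
results above leave the exponent between $\Delta/2$ and $2\Delta+8$ at best.

The non-induced version of this problem has been studied using random graphs,
by Kohayakawa, R\"odl, Schacht and Szemer\'edi \cite{krss} and recently in
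\cite{containers}. Random graphs also come close to being optimal induced
universal graphs \cite{er}. However, they cannot give the exponent $\Delta/2$
for two colours. For $G(N,p)$ to be Ramsey for $K_{\Delta+1}$ we need
$p=\Omega(N^{-2/(\Delta+2)})$ \cite{rr}, and for it to have an independent set
of size $n$ we need $p=O(n^{-1}\log N)$. Together these force
$N\ge n^{\Delta/2+1-o(1)}$.

Here we determine the exponent for every number of colours. Let
$\calH(n,\Delta,\omega)$ consist of the $K_\omega$-free graphs in
$\calH(n,\Delta)$, so that $\calH(n,\Delta,\Delta+2)=\calH(n,\Delta)$.

\begin{theorem}\label{thm:main}
For all integers $\Delta\ge2$, $r\ge1$, $\omega\ge3$ and every $\eps>0$ there
is a constant $C$ such that the following holds. For every $n$ there is a
$K_\omega$-free graph which is $r$-Ramsey induced universal for
$\calH(n,\Delta,\omega)$ and has at most $Cn^{\Delta/2+\eps}$ vertices and at
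most $Cn^{\Delta-1+2\eps}$ edges.
\end{theorem}

\begin{corollary}\label{cor:ind}
For fixed $\Delta\ge2$ and $r$, every $H\in\calH(n,\Delta)$ satisfies
$\rind(H;r)\le n^{\Delta/2+o(1)}$.
\end{corollary}

For cubic graphs, for instance, the bound drops from $O(n^{14})$ to
$n^{3/2+o(1)}$.

Both exponents in Theorem \ref{thm:main} are optimal, by the standard counting
argument. Let $n$ be even, and consider unions of $\Delta$ perfect matchings
between two fixed sets of size $n/2$. There are at least
$((n/2)!)^{\Delta}\Delta^{-\Delta n/2}$ such labelled graphs, and at least
$((n/2)!)^{\Delta-1}\Delta^{-\Delta n/2}$ of them contain a given perfect
matching. Each is determined by an induced embedding into the host $\Gamma$.
Hence the two numbers are at most $v(\Gamma)^n$ and $(2e(\Gamma))^{n/2}$,
respectively, which gives $v(\Gamma)=\Omega(n^{\Delta/2})$ and
$e(\Gamma)=\Omega(n^{\Delta-1})$. We stress that this applies to hosts which
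serve the whole family. We do not claim that Corollary \ref{cor:ind} is tight
(see Section \ref{sec:limits}).

Section \ref{sec:overview} recalls the idea of \cite{an} and explains what goes
wrong once the edges are coloured. In Section \ref{sec:prelim} we state the
known results that we use, and prove a decomposition lemma and an embedding
lemma. We define the host in Section \ref{sec:construction} and prove Theorem
\ref{thm:main} in Section \ref{sec:proof}. The constants in the proof are very
large, and we do not estimate them.

\medskip
\noindent
\textbf{Notation.} We write $[n]=\{1,\dots,n\}$. Graphs are simple unless we
call them multigraphs, and multigraphs have no loops. An edge is \emph{inside}
a partition of the vertex set if its endpoints lie in the same part. Two
vectors \emph{agree} in a coordinate if their entries there are equal. We put
$\Sigma=\{-,0,+\}$, and for a real vector $x$ of length $a$ we let
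$\sgn(x)\in\Sigma^a$ be the vector of its signs. The \emph{density} of a subset
of a finite set is its measure under the uniform distribution. An
\emph{ordered graph} is a graph with a linear order on its vertices, and
embeddings of ordered graphs preserve the order.

\section{Overview of the proof}\label{sec:overview}

We start from the construction of Alon and Nenadov \cite{an}, which builds on
work of Alon and Capalbo \cite{ac}. A graph $H\in\calH(n,\Delta)$ is covered by
$\Delta$ path-like subgraphs so that each edge lies in two of them. The host
has one coordinate of size about $\sqrt n$ for each subgraph, and two vertices
are joined if they are close in two coordinates. The coordinates are chosen one
after another so that few non-edges of $H$ become edges, and layers of constant
size remove those which do.

We follow this plan with a large constant number $a$ of coordinates, each
accounting for a $1/b$ fraction of an edge, where $b/a$ is close to $2/\Delta$.
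Each coordinate has size about $n^{1/b}$, and two vertices can be joined only
if they agree in at least $b$ coordinates. As in \cite{density}, we use equality
in place of adjacency in an expander. Thus each coordinate comes with a
partition of $V(H)$ into small parts, and it is constant on each part. A
colouring of the host creates three difficulties.

First, the colour of an edge may depend on the number of coordinates in which
its endpoints agree. So it is no longer enough that each edge of $H$ is inside
\emph{at least} a $2/\Delta-o(1)$ fraction of the partitions: the fraction
should be the \emph{same} for all edges. Cutting the subgraphs from \cite{an}
into short pieces does not achieve this, since an edge of $H$ may be a chord of
a piece. We obtain suitable partitions by repeatedly contracting matchings
(Lemma \ref{lemma:decomposition}).

Second, the colour of $xy$ may be an arbitrary function of $\sgn(y-x)$. We map
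$H$ to a graph of constant size which records its local structure, and apply a
theorem of H\k{a}z{\l}a, Holenstein and Mossel to make all sign vectors receive
the same colour. The price is that a small fraction of the coordinates no
longer follow our partitions.

Third, a general colouring need not depend only on signs. By Ramsey's theorem
it does so on many subgrids of constant size, but these only give homomorphic
images of $H$ of constant size. Since there is a positive density of them,
dependent random choice lets us give values to the parts one at a time, with a
constant fraction of all values available at each step. We use this freedom to
keep apart the vertices which are far from each other in $H$. Undesired edges
between nearby vertices are removed by one further layer of constant size.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ramsey-type results}

We use three known results. The first is the product version of Ramsey's
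theorem (see \cite{grs}).

\begin{theorem}\label{thm:product}
For all $a,r$ and $K\ge2$ there is $M$ such that the following holds. Let
$B_1,\dots,B_a$ be sets of size $M$ and let $k_1,\dots,k_a\in\{1,2\}$. For every
$r$-colouring of $\prod_i\binom{B_i}{k_i}$ there are $K$-element sets
$A_i\subseteq B_i$ such that $\prod_i\binom{A_i}{k_i}$ is monochromatic.
\end{theorem}

The second is a special case of the theorem of Ne\v{s}et\v{r}il and R\"odl. We
only apply it to a graph whose size does not depend on $n$.

\begin{theorem}[\cite{nr1,nr2}]\label{thm:nr}
Let $\omega\ge3$. For every ordered $K_\omega$-free graph $T$ and every $r$
there is an ordered $K_\omega$-free graph $F$ such that every $r$-colouring of
the edges of $F$ contains a monochromatic induced ordered copy of $T$.
\end{theorem}

The third is the same-set hitting theorem of H\k{a}z{\l}a, Holenstein and
Mossel.

\begin{theorem}[\cite{hhm}]\label{thm:hhm}
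Let $X=(X_1,\dots,X_\ell)$, $\ell\ge2$, be a random vector in $\Sigma^\ell$
whose entries all have the same distribution $\mu$. Suppose that
\begin{enumerate}[(i)]
\item $\Pr[X=(\sigma,\dots,\sigma)]>0$ for every $\sigma\in\Sigma$, and
\item for every $j$, the maximal correlation between $X_j$ and
$(X_i)_{i\ne j}$ is less than $1$.
\end{enumerate}
Then for every $\beta>0$ there is $\zeta>0$ with the following property. For
every $a$ and every $A\subseteq\Sigma^a$ with $\mu^a(A)\ge\beta$, the
$\ell\times a$ matrix whose columns are independent copies of $X$ has all of its
rows in $A$ with probability at least $\zeta$.
\end{theorem}

On a finite probability space, the maximal correlation in (ii) equals $1$ only
if some non-constant function of $X_j$ is almost surely determined by the other
entries. Therefore (ii) holds if some value of $(X_i)_{i\ne j}$ occurs with
positive probability together with each of the three values of $X_j$.

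\subsection{A decomposition with equal multiplicities}

We need Kahn's theorem that the chromatic index of a multigraph is asymptotic
to its fractional chromatic index. With Edmonds' formula \cite{edmonds} for the
latter, it reads as follows.

\begin{theorem}[\cite{kahn}]\label{thm:kahn}
For every $\delta>0$ and every sufficiently large $Z$ the following holds. If a
multigraph has maximum degree at most $Z$, and every set $S$ of vertices of odd
size $|S|\ge3$ spans at most $Z(|S|-1)/2$ edges, then it has a proper
edge-colouring with at most $(1+\delta)Z$ colours.
\end{theorem}

If a $D$-regular graph splits into perfect matchings, then each edge lies in a
$1/D$ fraction of them, and contracting one of them gives maximum degree at
most $2D-2$. The next lemma provides a substitute which works for all graphs.

\begin{lemma}\label{lemma:round}
For every integer $D\ge2$ and every $\delta>0$ there are positive integers
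$q,Q,L$ with $D\le Q/q\le(1+\delta)D$ such that every graph $G$ with maximum
degree at most $D$ has a list of $Q$ partitions of $V(G)$ satisfying the
following:
\begin{itemize}
\item every part has at most $L$ vertices, and at most $2D-2$ edges leave it;
\item every edge of $G$ is inside exactly $q$ of the partitions.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an integer $h\ge3$ with $(1+1/h)^2\le1+\delta$, and put $L=h^D$. We
first group the vertices of $G$ into \emph{clusters}, starting from singletons.
Let $G^*$ be the multigraph obtained by contracting the current clusters, and
put $\df(U)=D-\deg_{G^*}(U)$ for a cluster $U$. As long as there is a set $S$ of
clusters, of odd size $3\le|S|\le h$, which spans more than $D(|S|-1)/2$ edges
of $G^*$, we merge it into one cluster $Y$. The degree of $Y$ is less than
$\sum_{U\in S}(D-\df(U))-D(|S|-1)$, that is,
\[
  \df(Y)>\sum_{U\in S}\df(U).
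\]
By induction, every cluster $U$ satisfies $\df(U)\ge0$ and
$|U|\le h^{\df(U)}\le L$, and $\df(U)\ge1$ unless $U$ is a singleton.

When the process stops, every set $S$ of clusters of odd size $|S|\ge3$ spans at
most $(1+1/h)D(|S|-1)/2$ edges. For $|S|\le h$ this is the stopping rule, and
for $|S|>h$ it follows from the bound $D|S|/2$. Replace each edge of $G^*$ by
$q$ parallel copies, where $q$ is large in terms of $D$ and $h$. By Theorem
\ref{thm:kahn}, the resulting multigraph has a proper edge-colouring with a
palette of $Q=\lfloor(1+1/h)^2qD\rfloor\ge qD$ colours. At most $q(D-1)$ colours
appear at a cluster which is not a singleton, so we can \emph{reserve} for each
such cluster $q$ colours which do not appear at it.

Each colour defines a partition of $V(G)$. Its parts are the pairs $\{u,v\}$
such that a copy of the edge $uv$ has this colour, the clusters for which this
colour is reserved, and the remaining single vertices. These sets are disjoint,
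and the numbers of edges leaving them are at most $2D-2$, $D-1$ and $D$,
respectively. An edge between two clusters is inside a partition exactly when
one of its $q$ copies has the corresponding colour. An edge within a cluster is
inside a partition exactly when the colour is one of the $q$ reserved for this
cluster.
\end{proof}

Iterating gives the decomposition which replaces the one used in \cite{an}.

\begin{lemma}\label{lemma:decomposition}
For every integer $\Delta\ge2$ and every $\eta>0$ there are positive integers
$t,L$ and a number $p$ with $2/\Delta-\eta\le p<1$ such that the following
holds. Every graph $H$ with maximum degree at most $\Delta$ has partitions
$\Pi_1,\dots,\Pi_t$ of $V(H)$ into parts of size at most $L$, such that every
edge of $H$ is inside exactly $pt$ of them.
\end{lemma}

\begin{proof}
Put $D_j=2^j(\Delta-2)+2$, so that $D_0=\Delta$ and $D_{j+1}=2D_j-2$. Let
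$q_j,Q_j,L_j$ be given by Lemma \ref{lemma:round} for $D_j$ and a small
$\delta$. The \emph{quotient} of a partition of $V(H)$ is the simple graph on
its parts in which two parts are adjacent if an edge of $H$ joins them.

Start with the list which contains only the partition into singletons. In round
$j=0,\dots,\ell-1$, every partition on the list has a quotient with maximum
degree at most $D_j$. We apply Lemma \ref{lemma:round} to this quotient, and
replace the partition by the $Q_j$ resulting coarser partitions of $V(H)$. Their
quotients have maximum degree at most $D_{j+1}$. An edge of $H$ which was inside
the old partition is inside all the new ones. Any other edge of $H$ corresponds
to an edge of the quotient, so it is inside exactly $q_j$ of the new ones.

In the end we have $t=\prod_jQ_j$ partitions with parts of size at most
$L=\prod_jL_j$. Every edge is inside exactly $pt$ of them, where
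$1-p=\prod_j(1-q_j/Q_j)>0$. As $\delta\to0$, this product tends to
\[
  \prod_{j=0}^{\ell-1}\Bigl(1-\frac1{D_j}\Bigr)
  =\prod_{j=0}^{\ell-1}\frac{D_{j+1}}{2D_j}
  =\frac{D_\ell}{2^\ell\Delta}
  =1-\frac2\Delta+\frac{2^{1-\ell}}{\Delta}.
\]
It remains to take $\ell$ large and then $\delta$ small.
\end{proof}

\subsection{Embedding into dense hypergraphs}

Let $\Omega$ be a finite set and let $\calA\subseteq\Omega^m$. Let $\calG$ be an
$m$-partite $m$-uniform hypergraph with classes $V_1,\dots,V_m$, in which we
allow repeated edges. We call its vertices \emph{variables}, and regard each
edge as an $m$-tuple with one variable from each class.

In the \emph{$\kappa$-game} we assign values from $\Omega$ to the variables one
at a time, in a fixed order which lists $V_1$ first, then $V_2$, and so on.
Before each step an opponent, who sees the earlier values, forbids fewer than
$\kappa|\Omega|$ values. Different variables may get the same value, so $\calG$
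may be much larger than $\Omega$. A family of \emph{bad events}, that is, of
sets of complete assignments, is \emph{$(d,\delta)$-sparse} if each event
depends on at most $d$ variables, each variable affects at most $d$ events, and
each event has probability at most $\delta$ for a uniformly random assignment.

The next lemma is a version of the dependent random choice argument for
hypergraphs of Kostochka and R\"odl \cite{kr} and of Conlon, Fox and Sudakov
\cite{cfs}. The bad events are only there to make the induction work.

\begin{lemma}\label{lemma:game}
For all integers $m\ge0$, $d\ge1$ and every $\beta\in(0,1]$ there are
$\delta,\kappa\in(0,1)$ such that the following holds. Suppose that
$\calA\subseteq\Omega^m$ has density at least $\beta$, that $\calG$ has maximum
degree at most $d$, and that we are given a $(d,\delta)$-sparse family of bad
events. Then we can play the $\kappa$-game so that every edge of $\calG$ is
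mapped into $\calA$ and no bad event occurs.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$ there are no variables, $\calA$ consists of
the empty tuple, and an event of probability less than $1$ is empty.

Let $m\ge1$, and let $\delta',\kappa'$ be given by the lemma for $m-1$, $2dm$
and $\beta/2$. The \emph{link} of a variable $v\in V_m$ is the set of
$(m-1)$-tuples of variables which form an edge with $v$. Up to renaming the
variables, the number of possible links is at most some $N=N(m,d)$. Choose
\[
  0<\lambda<\frac{\beta\delta'}{2N},\qquad
  0<\delta<\delta'\Bigl(\frac{\lambda}{2d}\Bigr)^{d},\qquad
  \kappa=\min\{\kappa',\lambda/2\}.
\]
For $y\in\Omega$ put $\calA_y=\{z\in\Omega^{m-1}:(z,y)\in\calA\}$. Given an
assignment to $V_1\cup\dots\cup V_{m-1}$ and a variable $v\in V_m$, let $Y_v$ be
the set of all $y$ such that every tuple in the link of $v$ is mapped into
$\calA_y$. Let $E_v(y)$ be the event that $y\in Y_v$ and
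$|Y_v|<\lambda|\Omega|$.

The average of $\Pr[E_v(y)]$ over $y\in\Omega$ is at most $\lambda$, and
$\Pr[E_v(y)]$ depends on $v$ only through its link, up to renaming. By Markov's
inequality, the set of $y$ such that $\Pr[E_v(y)]>\delta'$ for some $v$ has
density at most $N\lambda/\delta'<\beta/2$. On the other hand, the set of $y$
for which $\calA_y$ has density at least $\beta/2$ itself has density at least
$\beta/2$. We can thus fix $y$ such that $\calA_y$ has density at least
$\beta/2$ and $\Pr[E_v(y)]\le\delta'$ for all $v\in V_m$.

For each given bad event $B$, let $B'$ be the event that the conditional
probability of $B$, given the values on $V_1\cup\dots\cup V_{m-1}$, exceeds
$\delta/\delta'$. Then $\Pr[B']\le\delta'$. The events $B'$ and $E_v(y)$ form a
$(2dm,\delta')$-sparse family on the first $m-1$ classes. By induction we can
assign values to these classes so that none of these events occurs, and the
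first $m-1$ variables of every edge are mapped into $\calA_y$. Then $y\in Y_v$
for every $v\in V_m$, and hence $|Y_v|\ge\lambda|\Omega|$.

We now go through the variables $v\in V_m$. For each bad event affected by $v$,
at most $\lambda|\Omega|/(2d)$ values of $v$ multiply its conditional
probability by more than $2d/\lambda$. After discarding these, at least
$\lambda|\Omega|/2\ge\kappa|\Omega|$ values remain in $Y_v$, and we choose one
which is not forbidden. In the end every edge is mapped into $\calA$, and each
bad event has conditional probability at most
$(\delta/\delta')(2d/\lambda)^d<1$. As all variables have been assigned, it
does not occur.
\end{proof}

\section{The construction}\label{sec:construction}

From now on $\Delta,r,\omega$ and $\eps$ are fixed, and a \emph{constant} is a
number which depends only on them. Choose $\eta>0$ such that
\begin{equation}\label{eq:eta}
  \frac2\Delta-6\eta\ge\frac1{\Delta/2+\eps},
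\end{equation}
and let $t,L,p$ be given by Lemma \ref{lemma:decomposition}. We first determine
the number of coordinates.

Put $K_0=(\Delta+tL+1)^3$. A \emph{label} is a tuple
$y=(\psi,B,\chi_1,\dots,\chi_t)$, where $\psi\in[K_0]$, $B$ is a graph on a
subset of $[K_0]$, and $\chi_j\in[\Delta L+1]$. We write $\psi(y)$, $B(y)$ and
$\chi_j(y)$ for its entries. Let $K$ be the number of labels, and fix a linear
order on them. Note that $K\ge\Delta L+1\ge3$. A \emph{template} is a
$K_\omega$-free graph $T$ on a set of labels such that, for every edge $yy'$ of
$T$,
\begin{equation}\label{eq:template}
  |\{j\in[t]:\chi_j(y)=\chi_j(y')\}|=pt.
\end{equation}
There are only constantly many templates, and each is an ordered graph.

A \emph{column} for $T$ is a function $g\colon V(T)\to[K]$. It is \emph{tame} if
$g=\pi\circ\chi_j$ for some $j\in[t]$ and some permutation $\pi$ of $[K]$, and it
is \emph{wild} otherwise. Given columns $g_1,\dots,g_a$, the \emph{row} of an
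edge $yy'$ of $T$ with $y<y'$ is
\[
  \sgn\bigl(g_1(y')-g_1(y),\dots,g_a(y')-g_a(y)\bigr)\in\Sigma^a .
\]

\begin{lemma}\label{lemma:columns}
There is a constant $a\ge1/\eta$ such that, for every template $T$ and every
$\varphi\colon\Sigma^a\to[r]$, there are columns $g_1,\dots,g_a$ with the
following properties:
\begin{enumerate}[(C1)]
\item at most $2\eta a$ of the columns are wild;
\item the row of every edge of $T$ has at least $(p-2\eta)a$ zeros;
\item $\varphi$ takes the same value on the rows of all edges of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to show that, for a fixed $T$, every sufficiently large $a$ works.
Define a random column $g$ as follows. With probability $1-\eta$ let
$g=\pi\circ\chi_j$, where $j$ and $\pi$ are uniform and independent. With
probability $\eta$ let $g$ be a uniformly random function from $V(T)$ to $[K]$.
For an edge $e=yy'$ with $y<y'$, put $X_e=\sgn(g(y')-g(y))$. By
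\eqref{eq:template},
\[
  \Pr[X_e=0]=(1-\eta)p+\eta/K>p-\eta ,
\]
and the values $+$ and $-$ are equally likely. Thus all $X_e$ have the same
distribution $\mu$.

Let $g_1,\dots,g_a$ be independent copies of $g$. By the law of large numbers,
(C1) and (C2) hold with probability tending to $1$ as $a\to\infty$. If $T$ has at
most one edge then (C3) is trivial. Otherwise we apply Theorem \ref{thm:hhm} to
$(X_e)_{e\in E(T)}$, using that every column has positive probability. A
constant, a strictly increasing and a strictly decreasing column give condition
(i). For condition (ii), fix $e=yy'$. Consider the three columns which map
$(y,y')$ to $(1,2)$, $(1,1)$ and $(2,1)$, and all other vertices to $3$. They give
the three possible signs on $e$, and they give the same sign on every other
edge.

Some colour class of $\varphi$ has $\mu^a$-measure at least $1/r$. Hence (C3)
holds with probability at least $\zeta$, where $\zeta>0$ depends on neither $a$
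nor $\varphi$. For large $a$ all three properties can therefore hold at once.
\end{proof}

Fix $a$ as in Lemma \ref{lemma:columns}, and put
\[
  b=\lceil(p-2\eta)a\rceil,\qquad w=\lfloor2\eta a\rfloor,\qquad k=b-w-1 .
\]
Then $b\le a$ and $k\ge(p-4\eta)a-1\ge(2/\Delta-6\eta)a>0$. By \eqref{eq:eta} we
have $a/k\le\Delta/2+\eps$.

Apply Theorem \ref{thm:nr} to a disjoint union of all templates. This gives an
ordered $K_\omega$-free graph $F$ of constant size such that every colouring of
its edges with $r^{3^a}$ colours contains a monochromatic induced ordered copy
of every template. Let
\[
  s=\max\{s_0,\lceil n^{1/k}\rceil\},
\]
where $s_0$ is a large constant chosen in the next section. We define
$\Gamma=\Gamma(n)$ on the vertex set
\[
  V(\Gamma)=V(F)\times[s]^a ,
\]
and join $(f,x)$ to $(f',x')$ if and only if both of the following hold:
\begin{enumerate}[(E1)]
\item $ff'$ is an edge of $F$;
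\item $x$ and $x'$ agree in at least $b$ coordinates.
\end{enumerate}
By (E1) the graph $\Gamma$ is $K_\omega$-free. It has
$O(s^a)=O(n^{\Delta/2+\eps})$ vertices. By (E2) its maximum degree is
$O(s^{a-b})$, and $s^b\ge s^k\ge n$, so it has $O(n^{\Delta-1+2\eps})$ edges.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix an $r$-colouring of the edges of $\Gamma=\Gamma(n)$ and a graph
$H\in\calH(n,\Delta,\omega)$. We show that $\Gamma$ contains a monochromatic
induced copy of $H$. This implies that $\Gamma(rn)$ is as required in Theorem
\ref{thm:main}. Indeed, suppose that in some colouring of $\Gamma(rn)$, for every
colour $c$, some $H_c\in\calH(n,\Delta,\omega)$ has no induced copy of colour $c$.
Then the disjoint union of $H_1,\dots,H_r$, which belongs to
$\calH(rn,\Delta,\omega)$, has no monochromatic induced copy.

Let $\Pi_1,\dots,\Pi_t$ be the partitions of $V(H)$ given by Lemma
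\ref{lemma:decomposition}. We say that two distinct vertices of $H$ are
\emph{close} if they are adjacent or lie in the same part of some $\Pi_j$. Our aim
is to find a colour $c$ and a map $\gamma(v)=(f(v),x(v))$ from $V(H)$ to
$V(\Gamma)$ with the following properties:
\begin{enumerate}[(H1)]
\item if $uv\in E(H)$, then $\gamma(u)\gamma(v)$ is an edge of colour $c$;
\item if $u$ and $v$ are close but not adjacent, then $f(u)$ and $f(v)$ are
distinct and not adjacent in $F$;
\item if $u$ and $v$ are distinct and not close, then $x(u)$ and $x(v)$ agree in
fewer than $b$ coordinates.
\end{enumerate}
Such a map is the desired embedding. The edges of $H$ are handled by (H1). The
images of two distinct non-adjacent vertices are distinct and non-adjacent, by
(H2) and (E1) if the vertices are close, and by (H3) and (E2) if they are not.

We begin by mapping $H$ to a template. The argument is a variant of one due to
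H\"aggkvist and Hell \cite{hh}.

\begin{claim}\label{claim:template}
There are a template $T$ and a homomorphism $\theta\colon H\to T$ such that:
\begin{enumerate}[(T1)]
\item if $u$ and $v$ are close but not adjacent, then $\theta(u)$ and $\theta(v)$
are distinct and not adjacent in $T$;
\item for each $j\in[t]$, the function $\chi_j\circ\theta$ is constant on each part
of $\Pi_j$, and takes different values on any two parts joined by an edge of $H$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $H^+$ be the graph formed by the close pairs. It has maximum degree at most
$\Delta+tL$, so there is a colouring $\psi\colon V(H)\to[K_0]$ in which distinct
vertices at distance at most $3$ in $H^+$ get different colours. Let $B(v)$ be the
image under $\psi$ of the subgraph of $H$ induced by $v$ and its neighbours. It is
isomorphic to this subgraph. For each $j$, colour the parts of $\Pi_j$ with
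$\Delta L+1$ colours so that parts joined by an edge get different colours, and
let $\chi_j(v)$ be the colour of the part containing $v$. Put
\[
  \theta(v)=(\psi(v),B(v),\chi_1(v),\dots,\chi_t(v)),
\]
and let $T$ have vertex set $\theta(V(H))$ and edges $\theta(u)\theta(v)$ for
$uv\in E(H)$. Property (T2) is immediate, and \eqref{eq:template} follows from (T2)
and Lemma \ref{lemma:decomposition}.

We record one observation. If $\theta(u)$ is adjacent to $y$ in $T$, then $\psi(y)$
is a vertex of $B(u)$ other than $\psi(u)$, and so $u$ has a neighbour of colour
$\psi(y)$ in $H$.

Let $u$ and $v$ be close. Then $\psi(u)\ne\psi(v)$, so $\theta(u)\ne\theta(v)$. If
$\theta(u)\theta(v)\in E(T)$, then $u$ has a neighbour of colour $\psi(v)$. This
neighbour is within distance $2$ of $v$ in $H^+$, so it is $v$. This proves (T1).

Finally, suppose that $y_1,\dots,y_\omega$ form a clique in $T$. The colours
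$\psi(y_i)$ are then distinct. Given distinct $i,i'\ge2$, choose an edge $uv$ of
$H$ with $\theta(u)=y_1$ and $\theta(v)=y_i$. Each of $u$ and $v$ has a neighbour of
colour $\psi(y_{i'})$. These two neighbours are within distance $3$ of each other,
so they coincide. Hence $\psi(y_1)$, $\psi(y_i)$ and $\psi(y_{i'})$ form a triangle
in $B(u)=B(y_1)$. It follows that $B(y_1)$, and therefore $H$, contains $K_\omega$,
which is a contradiction. Thus $T$ is a template.
\end{proof}

Next we find many monochromatic images of $T$ which all have the same shape. A
\emph{scheme} consists of a colour $c$, an induced embedding $\iota\colon T\to F$,
and columns $g_1,\dots,g_a$ of which at most $w$ are wild. An array
$\alpha=(\alpha_{i,h})\in[s]^{[a]\times[K]}$ is \emph{good} for this scheme if the
map
\begin{equation}\label{eq:good}
  y\mapsto\bigl(\iota(y),(\alpha_{1,g_1(y)},\dots,\alpha_{a,g_a(y)})\bigr)
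\end{equation}
sends every edge of $T$ to an edge of $\Gamma$ of colour $c$.

\begin{claim}\label{claim:dense}
There is a constant $\beta>0$ such that, if $s_0$ is large enough, then for some
scheme the set of good arrays has density at least $\beta$.
\end{claim}

\begin{proof}
Fix an edge $ff'$ of $F$ with $f<f'$, and a vector $\sigma\in\Sigma^a$ with at
least $b$ zeros. The edges $(f,x)(f',x')$ of $\Gamma$ with $\sgn(x'-x)=\sigma$
correspond bijectively to the tuples of sets $(\{x_i,x'_i\})_{i\in[a]}$, in which
the $i$-th set has size $1$ if $\sigma_i=0$ and size $2$ otherwise. Applying
Theorem \ref{thm:product} once for each choice of $ff'$ and $\sigma$, we obtain a
constant $M$ with the following property. Any $M$-element sets
$B_1,\dots,B_a\subseteq[s]$ contain $K$-element sets $A_i\subseteq B_i$ such that,
for $f<f'$ and $x,x'\in\prod_iA_i$, the colour of an edge $(f,x)(f',x')$ has the
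form $\varphi_{ff'}(\sgn(x'-x))$. We set $\varphi_{ff'}=1$ on vectors with fewer
than $b$ zeros, so that $\varphi_{ff'}$ is a function from $\Sigma^a$ to $[r]$.

Colour each edge $ff'$ of $F$ by the function $\varphi_{ff'}$. By the choice of $F$
there is an induced ordered embedding $\iota\colon T\to F$ under which all edges
receive the same function $\varphi$. Let $g_1,\dots,g_a$ be given by Lemma
\ref{lemma:columns} for $\varphi$, and let $c$ be the common value in (C3). By (C1)
we have a scheme. List each $A_i$ as $\alpha_{i,1}<\dots<\alpha_{i,K}$. Under
\eqref{eq:good}, an edge of $T$ is sent to a pair whose sign vector is the row of
this edge. This pair is an edge of $\Gamma$ by (C2), and it has colour $c$ by (C3).
So $\alpha$ is good.

Let $s_0\ge M$. Every choice of $B_1,\dots,B_a$ yields an array which is good for
some scheme, and a given array arises from at most $\binom{s-K}{M-K}^a$ choices.
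The number of arrays which are good for some scheme is therefore at least
\[
  \binom{s}{M}^a\Big/\binom{s-K}{M-K}^a
  =\biggl(\binom sK\Big/\binom MK\biggr)^a\ge(s/M)^{aK}.
\]
There are at most $r\,v(F)^KK^{aK}$ schemes, and the claim follows.
\end{proof}

Fix a scheme as in Claim \ref{claim:dense}, and put $f(v)=\iota(\theta(v))$. Since
$\iota$ is an induced embedding, (T1) gives (H2). It remains to choose the vectors
$x(v)$.

\begin{claim}\label{claim:embed}
If $s_0$ is large enough, then there is a map $x\colon V(H)\to[s]^a$ for which
(H1) and (H3) hold.
\end{claim}

\begin{proof}
Let $I\subseteq[a]$ be the set of indices of the tame columns. By averaging, we can
fix the entries $\alpha_{i,h}$ with $i\notin I$ so that the set
$\calA\subseteq[s]^{I\times[K]}$ of their completions to a good array has density at
least $\beta$. For $i\notin I$ we put $x_i(v)=\alpha_{i,g_i(\theta(v))}$.

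For $i\in I$ write $g_i=\pi_i\circ\chi_{j(i)}$, and introduce a variable $(i,P)$ for
each part $P$ of $\Pi_{j(i)}$. Its value will serve as $x_i(v)$ for all $v\in P$. We
place this variable in the class indexed by $(i,g_i(\theta(v)))\in I\times[K]$, which
by (T2) does not depend on the choice of $v\in P$.

For an edge $uv$ of $H$, consider all variables $(i,P)$ such that $P$ contains $u$ or
$v$. By (T2) they lie in distinct classes. We add a new dummy variable in each of the
remaining classes, and let the resulting set be an edge of a hypergraph $\calG$. This
hypergraph is $m$-partite and $m$-uniform, where $m=|I|K\le aK$, and its maximum
degree is at most $\Delta L$. If the edge of $\calG$ which corresponds to $uv$ is
mapped into $\calA$, then its values complete a good array. For this array,
\eqref{eq:good} sends $\theta(u)$ to $\gamma(u)$ and $\theta(v)$ to $\gamma(v)$. Thus
(H1) holds as soon as all edges of $\calG$ are mapped into $\calA$.

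Order the classes lexicographically, so that the coordinates in $I$ are completed one
after another. By Lemma \ref{lemma:game}, with no bad events, there is a constant
$\kappa>0$ such that we can map all edges of $\calG$ into $\calA$ in the
$\kappa$-game. We now describe an opponent who enforces (H3). Let
\[
  R=\lceil 8L2^a/\kappa\rceil .
\]
For $J\subseteq I$ with $|J|\le k$ and $z\in[s]^J$, the \emph{cell} $(J,z)$ is the set
of vertices $v$ for which $x_J(v)=(x_i(v))_{i\in J}$ is already defined and equal to
$z$. The opponent makes sure that each cell stays within its \emph{capacity}
\begin{equation}\label{eq:capacity}
  R^{|J|}s^{k-|J|}.
\end{equation}
This holds at the start, since $n\le s^k$ and the cells with $J\ne\emptyset$ are empty.

Nothing is forbidden for dummy variables. When the turn of $(i,P)$ comes, the opponent
considers each $v\in P$ and each set $J\subseteq I\cap[i-1]$ of size at most $k$, and
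forbids the following values $z\in[s]$:
\begin{enumerate}[(a)]
\item if $|J|<k$, those for which the cell $(J\cup\{i\},(x_J(v),z))$ is already filled
to more than half of its capacity;
\item if $|J|=k$, those which have already been given as $x_i(u)$ to some vertex $u$
with $x_J(u)=x_J(v)$.
\end{enumerate}
The cells in (a) are disjoint subsets of the cell $(J,x_J(v))$, so by
\eqref{eq:capacity} rule (a) forbids at most $2s/R$ values for given $v$ and $J$. Also
by \eqref{eq:capacity}, rule (b) forbids at most $R^k$ values. In total at most
\[
  L2^a\bigl(2s/R+R^k\bigr)\le\kappa s/4+L2^aR^k<\kappa s
\]
values are forbidden, provided that $s_0$ is a large enough constant. The opponent thus
obeys the rules of the game. The only cells which grow in this step are those
considered in (a). Each of them grows by at most $L$ vertices, was at most half full,
and has capacity at least $R\ge2L$. Hence \eqref{eq:capacity} is maintained.

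Consider the assignment obtained by playing against this opponent. It satisfies (H1).
Suppose that two distinct vertices $u$ and $v$ agree in $k+1$ coordinates from $I$. Let
$i$ be the largest of these coordinates and let $J$ consist of the others. If $u$ and
$v$ were in different parts of $\Pi_{j(i)}$, then rule (b) would have prevented the
later part from receiving the value of the earlier one. So they lie in the same part,
and they are close. Consequently, two distinct vertices which are not close agree in at
most $k$ coordinates from $I$, and in at most $k+w=b-1$ coordinates altogether. This is
(H3).
\end{proof}

We have found a map which satisfies (H1)--(H3), and Theorem \ref{thm:main} follows.

\subsection{The limits of the proof}\label{sec:limits}

We lose the factor $n^\eps$ in three places: the decomposition only approaches the
fraction $2/\Delta$, some columns are wild, and $k$ is smaller than $b$. We do not know
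whether $O(n^{\Delta/2})$ vertices suffice for $r\ge2$, as they do for $r=1$ \cite{an}.

Conlon, Fox and Sudakov \cite{survey} asked whether the induced Ramsey number of a
bounded-degree graph is at most a polynomial in $n$ whose degree does not depend on
$\Delta$. This question remains open. Theorem \ref{thm:main} reaches the smallest
exponent that a single host for the whole family can give, so any further improvement of
the exponent in Corollary \ref{cor:ind} requires hosts which depend on $H$.

\begin{thebibliography}{99}
\small

\bibitem{ac} N.~Alon and M.~Capalbo.
Optimal universal graphs with deterministic embedding.
In \emph{Proc.\ SODA 2008}, 373--378.

\bibitem{density} N.~Alon, N.~Dodson, C.~Jackson, R.~McCarty, R.~Nenadov and
L.~Southern. Universality for graphs with bounded density. arXiv:2311.05500.

\bibitem{an} N.~Alon and R.~Nenadov.
Optimal induced universal graphs for bounded-degree graphs. arXiv:1607.03234.

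\bibitem{acdfm} L.~Arag\~ao, M.~Campos, G.~Dahia, R.~Filipe and J.~P.~Marciano.
An exponential upper bound for induced Ramsey numbers. Preprint, 2025.

\bibitem{butler} S.~Butler.
Induced-universal graphs for graphs with bounded maximum degree.
\emph{Graphs Combin.} 25 (2009).

\bibitem{cfs} D.~Conlon, J.~Fox and B.~Sudakov.
Ramsey numbers of sparse hypergraphs.
\emph{Random Structures Algorithms} 35 (2009).

\bibitem{survey} D.~Conlon, J.~Fox and B.~Sudakov.
Recent developments in graph Ramsey theory.
In \emph{Surveys in Combinatorics 2015}, Cambridge University Press.

\bibitem{cfz} D.~Conlon, J.~Fox and Y.~Zhao.
Extremal results in sparse pseudorandom graphs. \emph{Adv.\ Math.} 256 (2014).

\bibitem{deuber} W.~Deuber. Generalizations of Ramsey's theorem.
In \emph{Infinite and Finite Sets}, North-Holland, 1975.

\bibitem{edmonds} J.~Edmonds.
Maximum matching and a polyhedron with $0,1$-vertices.
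\emph{J.\ Res.\ Nat.\ Bur.\ Standards} 69B (1965).

\bibitem{ehp} P.~Erd\H{o}s, A.~Hajnal and L.~P\'osa.
Strong embeddings of graphs into colored graphs.
In \emph{Infinite and Finite Sets}, North-Holland, 1975.

\bibitem{fs} J.~Fox and B.~Sudakov.
Induced Ramsey-type theorems. \emph{Adv.\ Math.} 219 (2008).

\bibitem{grs} R.~L.~Graham, B.~L.~Rothschild and J.~H.~Spencer.
\emph{Ramsey Theory}, second edition. Wiley, 1990.

\bibitem{hh} R.~H\"aggkvist and P.~Hell.
Universality of $A$-mote graphs. \emph{European J.\ Combin.} 14 (1993).

\bibitem{hkl} P.~E.~Haxell, Y.~Kohayakawa and T.~{\L}uczak.
The induced size-Ramsey number of cycles.
\emph{Combin.\ Probab.\ Comput.} 4 (1995).

\bibitem{hhm} J.~H\k{a}z{\l}a, T.~Holenstein and E.~Mossel.
Product space models of correlation: between noise stability and additive
combinatorics. \emph{Discrete Analysis} 2018:20.

\bibitem{hs} Z.~Hunter and B.~Sudakov.
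Induced Ramsey problems for trees and graphs with bounded treewidth.
Preprint, 2024.

\bibitem{kahn} J.~Kahn.
Asymptotics of the chromatic index for multigraphs.
\emph{J.\ Combin.\ Theory Ser.\ B} 68 (1996).

\bibitem{krss} Y.~Kohayakawa, V.~R\"odl, M.~Schacht and E.~Szemer\'edi.
Sparse partition universal graphs for graphs of bounded degree.
\emph{Adv.\ Math.} 226 (2011).

\bibitem{kr} A.~V.~Kostochka and V.~R\"odl.
On Ramsey numbers of uniform hypergraphs with given maximum degree.
\emph{J.\ Combin.\ Theory Ser.\ A} 113 (2006).

\bibitem{lr} T.~{\L}uczak and V.~R\"odl.
On induced Ramsey numbers for graphs with bounded maximum degree.
\emph{J.\ Combin.\ Theory Ser.\ B} 66 (1996).

\bibitem{nr1} J.~Ne\v{s}et\v{r}il and V.~R\"odl.
Partitions of finite relational and set systems.
\emph{J.\ Combin.\ Theory Ser.\ A} 22 (1977).

\bibitem{nr2} J.~Ne\v{s}et\v{r}il and V.~R\"odl.
Ramsey classes of set systems.
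\emph{J.\ Combin.\ Theory Ser.\ A} 34 (1983).

\bibitem{rodl} V.~R\"odl.
The dimension of a graph and generalized Ramsey theorems.
Master's thesis, Charles University, 1973.

\bibitem{rr} V.~R\"odl and A.~Ruci\'nski.
Threshold functions for Ramsey properties.
\emph{J.\ Amer.\ Math.\ Soc.} 8 (1995).

\bibitem{er} \emph{Erd\H{o}s--R\'enyi random graphs are near-optimal
induced-universal graphs for bounded-degree graphs.}
Preprint, arXiv:2612.16638, 2026.

\bibitem{containers} \emph{Size-Ramsey for bounded-degree graphs via containers.}
Preprint, arXiv:2612.15401, 2026.

\end{thebibliography}

\end{document}
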